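\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ra}{\Rightarrow}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\diomega}{\vec{\omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\let\le\leqslant
\let\ge\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{Pairs of Forbidden Subtournaments that Bound the Dichromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of tournaments is heroic if the tournaments containing none of its members have bounded dichromatic number. In 2013, Berger et al.\ determined the heroic sets of size one, and in 2018 Kim and Kim took up the case of size two. We determine all heroic sets of size two.

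To do so, we decide exactly which subtournaments of the tournaments $A_n$ of Kim and Kim are $\dic$-bounding.
\end{abstract}

\section{Introduction}

The \emph{dichromatic number} $\dic(T)$ of a tournament $T$ is the least number of transitive subtournaments that cover its vertices. A set of tournaments is \emph{heroic} if the tournaments containing none of its members have bounded dichromatic number, and $H$ is a \emph{hero} if $\{H\}$ is heroic.

Heroes are described by two operations. The tournament $T_1\Ra T_2$ consists of disjoint copies of $T_1$ and $T_2$ with all arcs going from the first to the second, and $\Delta(T_1,T_2,T_3)$ consists of three disjoint copies with $T_1\Ra T_2\Ra T_3\Ra T_1$. In such expressions, a positive integer $k$ stands for the transitive tournament on $k$ vertices.

\begin{theorem}[Berger et al.\ \cite{Heroes}]\label{thm:heroes}
The non-empty heroes form the smallest class that contains the one-vertex tournament and, whenever it contains $H$ and $H'$, contains $H\Ra H'$, $\Delta(1,k,H)$ and $\Delta(1,H,k)$ for all $k\ge1$.
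\end{theorem}

Kim and Kim \cite{KK} studied the next case.

\begin{problem}\label{prob}
For which tournaments $H_1$ and $H_2$ is the set $\{H_1,H_2\}$ heroic?
\end{problem}

They gave a necessary condition and infinitely many heroic pairs that contain no hero, but left the problem open. Crew, Fan, Koerts, Moore, and Spirkl \cite{Crew} reduced the question of which sets are heroic to tournaments of bounded directed clique number. This ties it to the \emph{$\dic$-bounding} tournaments of Aboulker, Aubian, Charbit, and Lopes \cite{AACL}, defined in Section~\ref{sec:preli}. Aubian and Coulomb \cite{AC} found new $\dic$-bounding tournaments. They also showed that a tournament may have a forest as a backedge graph without being $\dic$-bounding, and used this to refute two conjectures of Kim.

\medskip

We solve Problem~\ref{prob}. Let $U(T_0,\dots,T_{2r})$ consist of disjoint copies of $T_0,\dots,T_{2r}$ where, for $i<j$, we have $T_j\Ra T_i$ if $i$ and $j$ are both even, and $T_i\Ra T_j$ otherwise. Note that $U(T_0,T_1,T_2)=\Delta(T_0,T_1,T_2)$. Starting from one-vertex tournaments $D_0$ and $A_0$, define
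\[
D_n=\Delta(1,D_{n-1},D_{n-1})\qquad\text{and}\qquad A_n=U(1,A_{n-1},1,\dots,1,A_{n-1},1),
\]
with $n$ copies of $A_{n-1}$. Let $\cD$ (respectively $\cA$) be the class of non-empty tournaments contained in some $D_n$ (respectively $A_n$). Let $\cB$ be the smallest class that is closed under the operations of Theorem~\ref{thm:heroes} and contains the one-vertex tournament together with
\[
U(1,p,q,r,1),\qquad U(p,1,q,r,1),\qquad U(1,p,q,1,r)\qquad\text{for all } p,q,r\ge1 .
\]

\begin{theorem}\label{thm:main}
Let $H_1$ and $H_2$ be tournaments, neither of which is a hero. Then $\{H_1,H_2\}$ is heroic if and only if one of them belongs to $\cD$ and the other to $\cB$.
\end{theorem}

A pair containing a hero is always heroic, so this is a complete answer. Sets of three or more tournaments are not addressed here. The two directions of Theorem~\ref{thm:main} come from the following two results.

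\begin{theorem}\label{thm:pos}
Every tournament in $\cB$ is $\dic$-bounding.
\end{theorem}

\begin{theorem}\label{thm:neg}
For every $H\in\cA\setminus\cB$, there are tournaments of arbitrarily large dichromatic number that have a triangle-free backedge graph and contain neither $H$ nor $D_2$.
\end{theorem}

Our method is the one used by Charbit and Coulomb \cite{CC} to find subdigraphs of large digirth and large dichromatic number in tournaments. They use the theorem of \cite{Crew} to bound the directed clique number, and induction to make all neighbourhoods in a backedge graph easy to colour. They then cut the ordering into bags, each of which remains useful after a few neighbourhoods are deleted, and use the bags to complete long backward arcs into the desired structure. Chains of bags appear earlier in \cite{Heroes,HLTW,NSS}.

In \cite{CC}, the arcs are completed one at a time and unwanted arcs may be discarded. We need an induced configuration of many long arcs, and finding it is the main work in Theorem~\ref{thm:pos} (Lemmas~\ref{lem:ext}, \ref{lem:dense} and~\ref{lem:sparse}). For Theorem~\ref{thm:neg}, the main new ingredient is a construction avoiding $U(1,1,1,1,1,1,1)$. We claim no novelty for Lemmas~\ref{lem:closure} and~\ref{lem:tutte}, which adapt known arguments and may overlap with \cite{AC}; they are proved for completeness.

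Section~\ref{sec:preli} collects notation and the results we quote. Theorems~\ref{thm:pos} and~\ref{thm:neg} are proved in Sections~\ref{sec:pos} and~\ref{sec:neg}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:preli}

All graphs and tournaments are finite. A tournament is \emph{$H$-free} if it has no subtournament isomorphic to $H$. We write $C_3$ for the cyclic triangle, so that $D_2=\Delta(1,C_3,C_3)$.

\paragraph{Ordered graphs}
An \emph{ordered graph} is a graph with a total order $<$ on its vertices. We write $X<Y$ if every vertex of $X$ precedes every vertex of $Y$, and $\chi(X)$ for the chromatic number of the subgraph induced by $X$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is.

A family of sets is \emph{tidy} if its members are stable, and any two of them, $X$ and $Y$, are complete or anticomplete and satisfy $X<Y$ or $Y<X$. Repeated halving and Ramsey's theorem, in its ordinary and bipartite forms, give the following fact. For all $h$ and $m$, any four sufficiently large sets in an ordered graph of clique number at most $h$ have subsets of size $m$ that form a tidy family.

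We use two standard colouring facts. The chromatic number of a union of two graphs is at most the product of their chromatic numbers. If each edge of a graph is charged to one of its ends, and no vertex is charged more than $d$ times, then the graph is $(2d+1)$-colourable.

Edges $u_1v_1,\dots,u_Nv_N$ are \emph{pairwise crossing} if $u_1<\dots<u_N<v_1<\dots<v_N$.

\begin{theorem}[Capoyleas \& Pach \cite{CP}]\label{thm:CP}
An ordered graph on $n$ vertices without $N$ pairwise crossing edges has at most $2(N-1)n$ edges. In particular, it is $4N$-colourable.
\end{theorem}

\paragraph{Backedge graphs}
An ordered graph $G$ defines a tournament $T(G)$ on the same vertices: for $u<v$, we have $v\to u$ if $uv$ is an edge, and $u\to v$ otherwise. We call $G$ a \emph{backedge graph} of $T(G)$. Stable sets of $G$ are transitive in $T(G)$, so $\dic(T(G))\le\chi(G)$. The \emph{directed clique number} $\diomega(T)$ is the least clique number of a backedge graph of $T$.

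\begin{prop}[Nguyen, Scott, \& Seymour \cite{NSS}]\label{prop:NSS}
Every ordered graph $G$ satisfies $\chi(G)\le\omega(G)\cdot\dic(T(G))$.
\end{prop}

A tournament $H$ is \emph{$\dic$-bounding} if, for every $h$, the ordered graphs $G$ such that $\omega(G)\le h$ and $T(G)$ is $H$-free have bounded chromatic number. By Proposition~\ref{prop:NSS}, this is the same as asking that $\dic$ be bounded by a function of $\diomega$ on $H$-free tournaments. The property passes to subtournaments. It is also preserved by reversing all arcs of $H$, since reversing the order of $G$ reverses all arcs of $T(G)$.

\paragraph{The tournaments $A_n$ and $D_n$}
Both $\dic(A_n)$ and $\dic(D_n)$ tend to infinity with $n$ \cite{Heroes,KK}.

\begin{theorem}[Crew, Fan, Koerts, Moore, \& Spirkl \cite{Crew}]\label{thm:crew}
For each $n$, the tournaments that contain neither $A_n$ nor $D_n$ have bounded directed clique number.
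\end{theorem}

We also need some elementary properties of $\cA$; the first and third go back to \cite{KK}.

\begin{lemma}\label{lem:A}
\begin{enumerate}
\item[(i)] Every strongly connected $H\in\cA$ with more than one vertex has the form $U(k_0,H_1,k_1,\dots,H_r,k_r)$, where $r\ge1$, each $k_i\ge1$ and each $H_i\in\cA$.
\item[(ii)] $\cB\subseteq\cA$.
\item[(iii)] $D_2\notin\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the parts of $A_n$ as $v_0,T_1,v_1,\dots,T_n,v_n$, where the $T_i$ are the copies of $A_{n-1}$.

(i) Take $n$ minimal such that $A_n$ contains $H$, so that $H$ lies in no single $T_i$. As $H$ is strongly connected, the first and last parts that it meets are among the $v_i$. Group the parts that it meets into maximal runs of vertices $v_i$ and maximal runs of copies $T_i$. This gives the stated form, and $r\ge1$ because $H$ is not transitive.

(ii) For $n$ large, $A_n$ contains $H_1\Ra H_2$ and $U(k_0,H_1,\dots,H_r,k_r)$ for any given $H_i\in\cA$ and $k_i\ge1$. This covers all generators and operations of $\cB$, since $\Delta(1,H,k)=U(1,H,k)$ and $\Delta(1,k,H)=U(k,H,1)$.

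(iii) In a tournament as in (i), there is an arc from a vertex of the last part to a vertex of the first part. Its tail has a transitive out-neighbourhood and its head has a transitive in-neighbourhood. In $D_2=\Delta(1,P,Q)$, the tail would have to be in $Q$ and the head in $P$, but $P\Ra Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pos}}\label{sec:pos}

To show that a tournament $H$ is $\dic$-bounding, we argue by induction on $h$, the case $h=1$ being trivial. Throughout this section, then, $G$ is an ordered graph such that $T(G)$ is $H$-free, $\omega(G)\le h$, and the neighbourhood of every vertex has chromatic number at most $\tau$. Here $\tau$ is the bound for $h-1$. A quantity is \emph{bounded} if it is bounded in terms of $H$, $h$ and $\tau$, and our aim is to show that $\chi(G)$ is bounded. Let $\rho(k)$ be such that any $\rho(k)$ vertices of $G$ include a stable set of size $k$.

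We begin with the bags of \cite{CC}. A set $W$ is \emph{$g$-spaced} if it is partitioned into stable sets $W_1<\dots<W_m$, called \emph{cells}, and for each $i<m$ there is a set $B_i$, called a \emph{bag}, with $W_i<B_i<W_{i+1}$ and $\chi(B_i)\ge g$. Adjacent vertices of $W$ lie in different cells, so there is a bag between them. Deleting the neighbours of $s$ vertices from a bag leaves chromatic number at least $g-s\tau$.

\begin{lemma}\label{lem:bags}
For every $g\ge1$, the vertex set of $G$ is the union of at most $2g$ sets that are $g$-spaced.
\end{lemma}

\begin{proof}
Cut the order greedily into intervals of chromatic number exactly $g$, except that the last may have a smaller one. Colour each interval properly with colours $1,\dots,g$. The vertices with a given colour in the intervals whose index has a given parity form a $g$-spaced set.
\end{proof}

This is already enough for the operations of Theorem~\ref{thm:heroes}. The first of them is treated in \cite{AACL}.

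\begin{lemma}\label{lem:closure}
If $H_1$ and $H_2$ are $\dic$-bounding, then so are $H_1\Ra H_2$, $\Delta(1,H_1,k)$ and $\Delta(1,k,H_1)$.
\end{lemma}

\begin{proof}
Let $c_i$ be such that every set of chromatic number greater than $c_i$ in $G$ contains a copy of $H_i$.

Let $H=H_1\Ra H_2$. We may assume that some initial interval has chromatic number $c_1+1$, and so contains a copy of $H_1$. The later vertices with no neighbour in this copy contain no copy of $H_2$. Hence $\chi(G)\le c_1+1+|V(H_1)|\tau+c_2$.

Let $H=\Delta(1,H_1,k)$, and let $W$ be $g$-spaced with $g=(k+1)\tau+c_1+1$. Suppose that some $v\in W$ has $\rho(k)$ later neighbours in $W$, and take a stable set $L$ of $k$ of them. A bag between $v$ and $L$ contains a copy of $H_1$ anticomplete to $L\cup\{v\}$. Then $v\Ra H_1\Ra L\Ra v$, a contradiction. Thus $\chi(W)\le\rho(k)$, and Lemma~\ref{lem:bags} applies. The case of $\Delta(1,k,H_1)$ follows by reversal.
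\end{proof}

We turn to the three new families. Fix $k\ge1$ and let
\[
F=U(1,k,k,k,1)\qquad\text{and}\qquad F'=U(k,1,k,k,1).
\]
Until the end of Lemma~\ref{lem:sparse}, $H$ is one of $F$ and $F'$, and $W$ is a $g$-spaced set with $g=4k\tau+\rho(k)$. A subset of $W$ is \emph{spread} if its vertices lie in distinct cells.

Call the five parts $a,x,b,y,c$, in the order in which they are listed above. The arcs between them are
\[
a\Ra x,y;\qquad x\Ra b,y,c;\qquad b\Ra a,y;\qquad y\Ra c;\qquad c\Ra a,b .
\]
The parts allowed to be single vertices are $a$ and $c$ in $F$, and $x$ and $c$ in $F'$. The following table gives nine orderings of the parts, and for each one the pairs of parts joined by backward arcs.
\[
\begin{array}{c|l|l}
 & \text{ordering} & \text{backward pairs}\\ \hline
\text{(P1)} & x,\ c,\ [b],\ a,\ y & xa,\ cy\\
\text{(P2)} & c,\ x,\ [b],\ a,\ y & cx,\ cy,\ xa\\
\text{(P3)} & c,\ x,\ [b],\ y,\ a & cx,\ cy,\ xa,\ ya\\
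\text{(P4)} & c,\ b,\ [a],\ x,\ y & cx,\ cy,\ bx\\
\text{(P5)} & a,\ [x],\ c,\ b,\ y & ac,\ ab,\ cy\\
\text{(P6)} & a,\ [x],\ c,\ y,\ b & ac,\ ab,\ cy,\ yb\\
\text{(P7)} & b,\ a,\ x,\ [y],\ c & bx,\ bc,\ ac\\
\text{(P8)} & x,\ b,\ a,\ [y],\ c & xa,\ bc,\ ac\\
\text{(P9)} & a,\ [x],\ b,\ [y],\ c & ab,\ ac,\ bc
\end{array}
\]
The parts in brackets lie on no backward arc, so the bags can supply them. More precisely, take an increasing list of stable subsets of $W$, one for each part not in brackets. We say that it \emph{forms} the pattern if the listed pairs are complete, all other pairs are anticomplete, and the two sets next to each bracket meet no common cell. The last condition is automatic when these two sets are complete.

Suppose that a list forms a pattern, and shrink its sets to size at most $k$. By the choice of $g$, we can insert at each bracket a stable set of size $k$, taken from a bag and anticomplete to everything chosen so far. Hence \emph{no list forms a pattern in which every set is at least as large as the corresponding part of $H$}.

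\medskip

Our first task is to get rid of large complete bipartite graphs. The next lemma shows that they propagate to the right.

\begin{lemma}\label{lem:ext}
Let $u\in W$, and let $L,M,S,Z\subseteq W$ be a tidy family of sets of size $2k$, with $L<u<M$ and $S<u<Z$, and with $M$ spread. Suppose that $L$ is complete to $M\cup\{u\}$, that $Z$ is complete to $S\cup\{u\}$, and that $u$ has no neighbour in $M\cup S$. Then $L$ is complete to $Z$.
\end{lemma}

\begin{proof}
Suppose not, so that $L$ is anticomplete to $Z$. In each case below we exhibit a pattern that yields $H$.

First let $M<Z$. If $M$ is anticomplete to $Z$, then $(L,u,M,Z)$ forms (P5), with $u$ as the part $c$. Otherwise, split $M$ into halves $M'<M''$. As $M$ is spread, $(L,M',M'',Z)$ forms (P3).

Now let $Z<M$. If $Z$ is complete to $M$, then $(L,u,Z,M)$ forms (P6), with $u$ as the part $c$. So $Z$ is anticomplete to $M$. Then $(L,u,Z,M)$ forms (P2), with $u$ as the part $x$, which settles the case $H=F'$.

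Let $H=F$. The set $S$ is not complete to both $L$ and $M$, since otherwise these three sets form (P9).

Suppose that $L<S$. If $S$ is anticomplete to $L$, then $(L,S,u,Z)$ forms (P8), with $u$ as the part $a$. If $S$ is complete to $L$, then $(L,S,Z,M)$ forms (P2).

Suppose finally that $S<L$. If $S$ is complete to $L$, then $(S,L,Z,M)$ forms (P5). If $S$ is complete to $M$, then $(S,L,Z,w)$ forms (P7), where $w$ is the last vertex of $M$; it lies in a later cell than $Z$ because $M$ is spread. If $S$ is anticomplete to both, then $(S,L,Z,M)$ forms (P1). Here $L$ and $Z$ meet no common cell because $L<u<Z$ and $u$ is complete to $L$.
\end{proof}

A \emph{$t$-bundle} is a pair $(L,M)$ of subsets of $W$ of size $t$ such that $L<M$, the set $L$ is complete to $M$, and $M$ is spread. We use Lemma~\ref{lem:ext} to grow cliques along bundles.

\begin{lemma}\label{lem:dense}
For some bounded $t$, the set $W$ can be partitioned into $h$ sets, none of which contains a $t$-bundle.
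\end{lemma}

\begin{proof}
For $j,s\ge1$, call $u\in W$ \emph{$(j,s)$-rich} if $W$ contains a set $S<u$ of size $s$, and $s$ disjoint cliques of size $j$ that come after $u$, such that $S\cup\{u\}$ is stable and complete to all these cliques. By convention, every vertex of $W$ is $(0,s)$-rich. No vertex is $(h,1)$-rich, as $\omega(G)\le h$.

We claim that for all $0\le j<h$ and $s\ge1$ there is $t$, depending only on $j,s,k,h$, with the following property.
\begin{quote}
If $(L,M)$ is a $t$-bundle and every vertex of $M$ is $(j,t)$-rich, then some vertex of $L$ is $(j+1,s)$-rich.
\end{quote}
By Ramsey's theorem we may shrink $L$ and $M$ so that they are stable and still as large as we need. If $j=0$, the last vertex of $L$ is $(1,s)$-rich, so let $j\ge1$. Let $u_1,\dots,u_s$ be the first $s$ vertices of $M$, and let $M'$ be the rest of $M$.

Fix $i$, and let $S$ and the family $\mathcal Q$ of cliques witness that $u_i$ is $(j,t)$-rich. We show that for every $m$, if $t$ is large enough, then every large enough $L'\subseteq L$ has $m$ vertices that are complete to $m$ cliques of $\mathcal Q$. Apply the bipartite Ramsey theorem $j$ times. It gives large $L''\subseteq L'$ and $\mathcal Q'\subseteq\mathcal Q$ such that, for each $r\le j$, the set $Z_r$ of $r$-th vertices of the cliques in $\mathcal Q'$ is complete or anticomplete to $L''$. Choose a tidy family of subsets of size $2k$ of $L''$, $M'$, $S$ and $Z_r$. Together with $u_i$, it satisfies the hypotheses of Lemma~\ref{lem:ext}. So $Z_r$ is complete to $L''$ for every $r$, as required.

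Use this for $i=1,\dots,s$ in turn, shrinking $L$ each time and always taking $m>s(j+1)$. At step $i$, pick a clique $Q_i$ that is complete to $u_i$ and to what remains of $L$, and that avoids $u_1,\dots,u_s$ and $Q_1,\dots,Q_{i-1}$. At the end, at least $s+1$ vertices of $L$ are complete to the $s$ disjoint cliques $Q_i\cup\{u_i\}$, which have size $j+1$ and come after $L$. The last of these vertices is $(j+1,s)$-rich. This proves the claim.

Set $t_h=1$ and, for $j=h-1,\dots,0$, let $t_j$ be given by the claim with $s=t_{j+1}$. Put $u$ in the set $V_j$ if $j$ is the largest index such that $u$ is $(j,t_j)$-rich. The sets $V_0,\dots,V_{h-1}$ partition $W$, and by the claim $V_j$ contains no $t_j$-bundle. Take $t=\max_j t_j$.
\end{proof}

It remains to colour a set without bundles.

\begin{lemma}\label{lem:sparse}
If $V\subseteq W$ contains no $t$-bundle, then $\chi(V)$ is bounded in terms of $k$, $h$ and $t$.
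\end{lemma}

\begin{proof}
All edges and neighbours in this proof are taken within $V$. We start with an observation.
\begin{quote}
$(\ast)$ Let $\xi$ and $\eta$ be independent random vertices of $V$ that always satisfy $\xi<\eta$. Suppose that $\xi$ equals any given vertex with probability at most $\delta$, and that $\eta$ lies in any given cell with probability at most $\delta$. Then $\xi\eta$ is an edge with probability at most $(t^2\delta)^{1/t^2}$.
\end{quote}
Indeed, let $p$ be this probability, and take $t$ independent copies of each of $\xi$ and $\eta$. By two applications of Jensen's inequality, all $t^2$ pairs are edges with probability at least $p^{t^2}$. As there is no $t$-bundle, this event forces two copies of $\xi$ to coincide or two copies of $\eta$ to share a cell. That has probability at most $t^2\delta$, which proves $(\ast)$.

Choose $N\ge\max\{k,t\}$ such that
\begin{equation}\label{eq:N}
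(k+1)^2\,(2t^2/N)^{1/t^2}+k^2/N<1 .
\end{equation}
Choose $K$ such that any two sets of size at least $K/2$ have subsets of size $N$ that form a tidy family. Edges will be written $uv$ with $u<v$. Call $uv$ \emph{fat} if $u$ has at least $K$ neighbours in the cell of $v$.

A \emph{fence} is a set of $2N$ pairwise crossing edges $u_1v_1,\dots,u_{2N}v_{2N}$ whose $4N$ ends lie in distinct cells. A set of edges containing no fence forms an $8N$-colourable graph, as we see by contracting the cells and applying Theorem~\ref{thm:CP}. Given a fence, $i$ and $j$ will denote independent uniform elements of $\{1,\dots,N\}$ and $\{N+1,\dots,2N\}$ respectively. To \emph{sample} a set is to choose $k$ of its elements uniformly and independently.

\medskip\noindent\textbf{Case 1: $H=F$.}
Discard an edge $uv$ if $v$ has fewer than $K$ neighbours before $u$, and charge it to $v$. Also discard $uv$ if it is not fat and $u$ has neighbours in fewer than $K$ cells after the cell of $v$, and charge it to $u$. No vertex is charged more than $K+K^2$ times. So it suffices to show that the remaining edges contain no fence.

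Suppose that they do. For each edge $u_\ell v_\ell$ of the fence, there is a stable set $X_\ell<u_\ell$ of $N$ neighbours of $v_\ell$. There is also a stable set $Y_\ell$ of $N$ neighbours of $u_\ell$ that either lies in the cell of $v_\ell$, or is spread and comes after this cell. Let $X$ be a sample of $X_i$ and $Y$ a sample of $Y_j$. Then $X<u_j<v_i<Y$.

Each of the $k+1$ random vertices in $X\cup\{v_i\}$ is independent of each of the $k+1$ random vertices in $\{u_j\}\cup Y$. All of them equal a given vertex with probability at most $1/N$. Each of $u_j$, $v_i$ and the elements of $Y$ lies in a given cell with probability at most $2/N$. So $(\ast)$ applies with $\delta=2/N$ to each of the $(k+1)^2$ pairs. The probability that a sample contains a repetition is at most $k^2/N$. By \eqref{eq:N}, there is an outcome where $|X|=|Y|=k$ and $X\cup\{v_i\}$ is anticomplete to $\{u_j\}\cup Y$. Then $(X,u_j,v_i,Y)$ forms (P1) and yields $F$, a contradiction.

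\medskip\noindent\textbf{Case 2: $H=F'$.}
Suppose first that the fat edges contain a fence. Let $Y_\ell$ be a set of $N$ neighbours of $u_\ell$ in the cell of $v_\ell$. Let $Y$ be a sample of $Y_i$ and $Y'$ a sample of $Y_j$. As in Case~1, there is an outcome where $|Y|=|Y'|=k$ and $\{u_i\}\cup Y$ is anticomplete to $\{u_j\}\cup Y'$. Then $(u_i,u_j,Y,Y')$ forms (P1) and yields $F'$. Hence the fat edges form an $8N$-colourable graph.

It now suffices to charge every other edge to one of its ends, with a bounded charge on each vertex. Let $Z_u$ consist of one neighbour of $u$ from each of the last $K$ cells that contain a later neighbour of $u$. Let $S_v$ consist of the last $K$ neighbours of $v$ that precede $v$. In both definitions, take as many as there are if there are fewer than $K$. An edge $uv$ that is not fat is charged by the first of the following rules that applies.
\begin{itemize}
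\item If the cell of $v$ meets $Z_u$, charge $u$. This happens at most $K^2$ times for each $u$.
\item If $u\in S_v$, charge $v$. This happens at most $K$ times for each $v$.
\end{itemize}
If neither applies, then $|S_v|=|Z_u|=K$ and $u<S_v<v<Z_u$.
\begin{itemize}
\item If $v$ has at least $K/2$ neighbours in $Z_u$, charge $u$. This happens at most $t2^K$ times for each $u$. Otherwise $t$ of these vertices $v$ have the same neighbours in the spread set $Z_u$, which gives a $t$-bundle.
\item If $u$ has at least $K/2$ neighbours in $S_v$, charge $v$. This happens at most $K2^K$ times for each $v$. Otherwise $K$ of these vertices $u$ have the same neighbours in $S_v$. This gives stable sets $L<S<v$ of size $k$ such that $(L,S,v)$ forms (P9) and yields $F'$.
\end{itemize}
Suppose that no rule applies to $uv$. Choose a tidy pair of sets of size $N$, consisting of a set $S\subseteq S_v$ of non-neighbours of $u$ and a set $Z\subseteq Z_u$ of non-neighbours of $v$. As there is no $t$-bundle, $S$ is anticomplete to $Z$. Then $(u,S,v,Z)$ forms (P4) and yields $F'$, a contradiction. So every edge that is not fat has been charged.
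\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $H\in\{F,F'\}$. Lemmas~\ref{lem:bags}, \ref{lem:dense} and~\ref{lem:sparse} cover $V(G)$ by at most $2gh$ sets of bounded chromatic number. So $F$ and $F'$ are $\dic$-bounding for every $k$, and so is $U(1,k,k,1,k)$, which is the reverse of $F'$. Every generator of $\cB$ is contained in one of these tournaments, and Lemma~\ref{lem:closure} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:neg}}\label{sec:neg}

We first reduce the theorem to four tournaments. Let $U_7=U(1,1,1,1,1,1,1)$.

\begin{lemma}\label{lem:four}
Every $H\in\cA\setminus\cB$ contains $\Delta(2,2,2)$, $U(1,C_3,1,1,1)$, $U(1,1,1,C_3,1)$ or $U_7$.
\end{lemma}

\begin{proof}
Let $H\in\cA$ contain none of the four. We show that $H\in\cB$ by induction on its size. This is clear if $H$ has one vertex or is not strongly connected. Otherwise, write $H=U(k_0,H_1,\dots,H_r,k_r)$ as in Lemma~\ref{lem:A}. Each $H_i$ is in $\cB$ by induction, and $r\le2$ because $H$ is $U_7$-free.

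If $r=1$, then $H=\Delta(k_0,H_1,k_1)$ and one of the three parts is a single vertex. So $H$ is $\Delta(1,H_1,k_1)$, $\Delta(1,k_0,H_1)$ or $\Delta(1,k_1,k_0)$, and belongs to $\cB$.

If $r=2$, then $H_1$ and $H_2$ are transitive, say of sizes $p$ and $q$. Now $H$ contains
\[
\Delta(k_0,\,p+q,\,k_2),\qquad \Delta(k_0,\,p,\,k_1+k_2)\qquad\text{and}\qquad\Delta(k_0+k_1,\,q,\,k_2).
\]
As $H$ is $\Delta(2,2,2)$-free, $k_0\ge2$ forces $p=k_2=1$, and $k_2\ge2$ forces $k_0=q=1$. In these two cases, and also when $k_0=k_2=1$, the tournament $H$ is a generator of $\cB$.
\end{proof}

The first three are avoided by Tutte's construction \cite{Descartes} or its reverse. Axenovich, Rollin, and Ueckerdt \cite{ARU} used the same construction to avoid certain ordered paths.

\begin{lemma}\label{lem:tutte}
There are triangle-free ordered graphs $G$ of arbitrarily large chromatic number such that $T(G)$ contains none of $\Delta(2,2,2)$, $D_2$ and $U(1,C_3,1,1,1)$.
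\end{lemma}

\begin{proof}
Let $G_1$ be a single vertex. Given $G_j$ on $n$ vertices, start $G_{j+1}$ with a stable set $I$ of size $j(n-1)+1$. For each $n$-subset of $I$, append a copy of $G_j$ at the end of the order and join it to this subset by a perfect matching. These graphs are triangle-free. Moreover $\chi(G_j)\ge j$, since any $j$-colouring of $G_{j+1}$ is constant on some $n$-subset of $I$.

Let $H$ be one of the three tournaments, and suppose that $j$ is minimal such that $T(G_{j+1})$ contains $H$. As $H$ is strongly connected, the transitive set $S=V(H)\cap I$ is non-empty. Each strong component of $H-S$ lies in one copy of $G_j$. Therefore, in $H$:
\begin{enumerate}
\item[(a)] each vertex outside $S$ has at most one out-neighbour in $S$;
\item[(b)] each vertex of $S$ has at most one in-neighbour in each strong component of $H-S$.
\end{enumerate}

Let $H$ be $\Delta(2,2,2)$ or $D_2$. The set $S$ misses one of the three parts, so we may write $H=\Delta(R,P,Q)$ where $S$ misses $R$ and meets $P$. By (a), $S\cap P$ is a single vertex $p$. If $H=\Delta(2,2,2)$, then $Q\not\subseteq S$, by (a) applied to the other vertex of $P$. So $H-S$ meets all three parts and is strongly connected, and the two vertices of $R$ contradict (b). If $H=D_2$, then $R$ is not a cyclic triangle, by (b), so $P$ and $Q$ are. Again $H-S$ meets all three parts. Now $p$ has one in-neighbour in $R$ and one in $P\setminus S$, contradicting (b).

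Let $H=U(a,X,b,y,c)$, where $X$ is a cyclic triangle and the other parts are single vertices. We claim that $b,y,c\notin S$. If $S$ misses $X$, this follows from (b). Otherwise $X$ has an arc $r\to p$ with $r\notin S$ and $p\in S$, and it follows from (a) applied to $r$. As $b,y,c$ form a cyclic triangle and $b,c$ are in-neighbours of $a$, (b) gives $a\notin S$. So $S\subseteq X$, and (a) applied to $a$ shows that $S$ is a single vertex $p$. Then $H-p$ is strongly connected and $p$ has two in-neighbours, contradicting (b).
\end{proof}

To avoid $U_7$, we take the line digraph of a graph built along a tree. This graph is a variant of Burling's \cite{Burling}, presented as the graph of an on-line colouring game in the manner of Krawczyk and Walczak \cite{KW}. In a rooted tree, $i\prec j$ means that $i$ is a proper ancestor of $j$.

\begin{lemma}\label{lem:tree}
For every $m\ge1$, there is a graph $\Gamma_m$ on the vertices of a rooted tree such that $\chi(\Gamma_m)\ge m$, every edge has the form $ij$ with $i\prec j$, and no two edges $ij$ and $i'j'$ satisfy $i\preceq i'\prec j\prec j'$.
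\end{lemma}

\begin{proof}
Say that a vertex $u$ is \emph{exposed} at a leaf $\lambda$ if $u\preceq\lambda$ and no edge $ij$ satisfies $i\preceq u\prec j\preceq\lambda$. We also ensure that, in every proper colouring of $\Gamma_m$, the vertices exposed at some leaf receive at least $m$ colours.

Let $\Gamma_1$ be a single vertex. To build $\Gamma_{m+1}$, take an upper copy of $\Gamma_m$. For each of its leaves $\lambda$, add a lower copy of $\Gamma_m$ whose root is a child of $\lambda$. Give each leaf $\mu$ of a lower copy two new children $\mu'$ and $\mu''$, and join $\mu''$ to all vertices exposed at $\mu$ in that lower copy. A forbidden pair of edges would have to lie within one copy, or have $j'=\mu''$. The first is excluded by induction, and the second by the definition of exposed vertices.

Consider a proper colouring. Choose $\lambda$ such that the set $P$ exposed at $\lambda$ in the upper copy has at least $m$ colours. In the copy below $\lambda$, choose $\mu$ such that the set $Q$ exposed at $\mu$ has at least $m$ colours. In $\Gamma_{m+1}$, the set $P\cup Q$ is exposed at $\mu'$, and $P\cup\{\mu''\}$ is exposed at $\mu''$. Either $P\cup Q$ has more than $m$ colours, or $P$ and $Q$ have the same $m$ colours and $\mu''$ has a further one.
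\end{proof}

\begin{lemma}\label{lem:U7}
There are triangle-free ordered graphs $G$ of arbitrarily large chromatic number such that $T(G)$ contains neither $D_2$ nor $U_7$.
\end{lemma}

\begin{proof}
Order the vertices of $\Gamma_m$ by a depth-first search of the tree, so that each vertex and its descendants form an interval beginning with that vertex. The vertices of $G$ are the pairs $e=(e^-,e^+)$ such that $e^-e^+$ is an edge of $\Gamma_m$ and $e^-\prec e^+$, in lexicographic order. Join $e$ to $f$ whenever $e^+=f^-$, and note that $e<f$ in that case.

Given a proper colouring of $G$, label each vertex $i$ of $\Gamma_m$ with the set of colours of the pairs $e$ with $e^-=i$. Adjacent vertices get different labels, so $\chi(G)\ge\log_2m$. This is the classical argument for line digraphs \cite{HE}.

The graph $G$ and its induced subgraphs have two properties. Write $R(e)$ for the set of neighbours of $e$ that come after $e$.
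\begin{enumerate}
\item[(a)] The sets $R(e)$ are stable intervals, and any two are equal or disjoint.
\item[(b)] Suppose that $e<f<e'<f'$, that $ee'$ and $ff'$ are edges, and that $ef$ and $ef'$ are not. Then no increasing path starting at $e'$ ends at or after $f'$.
\end{enumerate}
Property (a) is immediate, and shows that $G$ is triangle-free. The hypotheses of (b) give $e^-\le f^-<e^+<f^+$. If an increasing path from $e'$ ends at $w\ge f'$, then $w^-$ is a descendant of $e^+$ and $w^-\ge f^+$. Hence $f^+$ is a descendant of $e^+$. So $e^-\preceq f^-\prec e^+\prec f^+$, contrary to Lemma~\ref{lem:tree}.

Now restrict $G$ to a supposed copy of $D_2$ or $U_7$. In terms of the tournament, $R(e)$ is the set of in-neighbours of $e$ that come after $e$, and it is transitive. Say that a vertex $z\notin R(e)$ \emph{splits} $R(e)$ if it has both an in-neighbour and an out-neighbour in $R(e)$. By (a), such a vertex comes after $R(e)$.

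Consider $D_2=\Delta(v,P,Q)$. Its first vertex $p$ has a transitive in-neighbourhood, so $p\in P$ and $R(p)=\{v,p'\}$ with $p'\in P$. Every vertex of $Q$ splits this set. Then $R(v)$ contains the cyclic triangle $Q$, which is impossible.

Consider $U_7=U(v_0,x_1,v_1,x_2,v_2,x_3,v_3)$. Its in-neighbourhoods are
\[
\begin{array}{lll}
x_1:\ v_0, & x_2:\ x_1,v_0,v_1, & x_3:\ x_1,x_2,v_0,v_1,v_2,\\
v_0:\ v_1,v_2,v_3, & v_1:\ x_1,v_2,v_3, & v_2:\ x_1,x_2,v_3,\qquad v_3:\ x_1,x_2,x_3 .
\end{array}
\]
By (a), none of the following can hold:
\[
(1)\ \{v_2,v_3\}<\{x_2,x_3\},\qquad(2)\ \{x_2,x_3\}<\{v_1,v_2\},\qquad(3)\ \{x_1,x_2\}<\{v_0,v_1\}.
\]
Indeed, in each case the two vertices on the left have sets $R$ that intersect but differ. Also, (b) rules out
\[
(4)\ x_1<v_1<v_0<v_2,
\]
since the edge $v_0v_2$ would then be a forbidden path.

Let $e$ be the first vertex. It is neither $x_2$ nor $x_3$, as $v_0,x_1,v_1$ form a cyclic triangle. If $e$ is $v_0$ or $v_1$, then $x_2$ and $x_3$ split $R(e)$, and (1) holds. If $e=v_2$, then $v_0$ and $v_1$ split $R(e)$, and (3) holds. If $e=v_3$, then $v_1$ and $v_2$ split $R(e)$, and (2) holds. So $e=x_1$ and $R(x_1)=\{v_0\}$.

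Let $f$ be the second vertex. It is neither $x_2$ nor $x_3$, since $R(f)$ would then properly contain $R(x_1)$. If $f=v_0$, then (1) holds as before. If $f=v_2$, then $v_0$ and $v_1$ split $R(f)=\{x_2,v_3\}$, and (3) holds.

Suppose that $f=v_3$. Then $v_2$ splits the interval $R(f)=\{x_2,x_3\}$, so $v_2\in R(x_3)\setminus R(x_2)$ and these two sets are disjoint. Hence $v_0$ and $v_1$ come before the interval. Now $R(v_0)$ and $R(x_3)$ share $v_2$, so they are equal, and $v_1\notin R(v_0)$. Thus $v_1<v_0$ and (4) holds.

Suppose finally that $f=v_1$. Then $x_3$ splits the interval $R(f)=\{v_2,v_3\}$, so it comes after it. As (1) fails, $x_2$ comes before the interval, and as (4) fails, $v_0$ comes after it. So $v_1<x_2<v_3<v_0$, and these four vertices satisfy the hypotheses of (b). If $x_3>v_0$, then $v_3x_3$ is a forbidden path. If $x_3<v_0$, then $v_3x_3v_0$ is one. This contradiction finishes the proof.
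\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
By Proposition~\ref{prop:NSS}, the tournaments $T(G)$ of Lemmas~\ref{lem:tutte} and~\ref{lem:U7} have unbounded dichromatic number. Reversing all arcs preserves $D_2$ up to isomorphism and exchanges $U(1,C_3,1,1,1)$ with $U(1,1,1,C_3,1)$. So each of the four tournaments of Lemma~\ref{lem:four} is avoided, together with $D_2$, by one of these two families or by the reverse of the first.
\end{proof}

\section{On Problem~\ref{prob}}\label{sec:main}

We can now put the two halves together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $H_1\in\cD$ and $H_2\in\cB$. By Lemma~\ref{lem:A}, there is $n$ such that $D_n$ contains $H_1$ and $A_n$ contains $H_2$. Let $T$ contain neither $H_1$ nor $H_2$. By Theorem~\ref{thm:crew}, it has a backedge graph $G$ whose clique number is bounded in terms of $n$. By Theorem~\ref{thm:pos}, $\chi(G)$ is bounded, and hence so is $\dic(T)$.

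Conversely, suppose that $\{H_1,H_2\}$ is heroic and contains no hero. Since $\dic(D_n)$ is unbounded, we may assume that $H_1\in\cD$. Every member of $\cD$ with more than one vertex has the form $P\Ra Q$ or $\Delta(1,P,Q)$ with $P,Q\in\cD$. In the second case, it contains $D_2$ unless $P$ or $Q$ is transitive. By induction and Theorem~\ref{thm:heroes}, every $D_2$-free member of $\cD$ is therefore a hero. So $H_1$ contains $D_2$, and $H_1\notin\cA$ by Lemma~\ref{lem:A}. Since $\dic(A_n)$ is unbounded, it follows that $H_2\in\cA$.

If $H_2\notin\cB$, then Theorem~\ref{thm:neg} gives tournaments of unbounded dichromatic number that contain neither $H_1$ nor $H_2$. Hence $H_2\in\cB$.
\end{proof}

In particular, for $H\in\cA$ the following are equivalent: $H\in\cB$; $H$ is $\dic$-bounding; $\{D_2,H\}$ is heroic; and $\{D_n,H\}$ is heroic for every $n$.

\end{document}
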